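\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\term}[1]{\emph{\textbf{#1}}}

\title{The Geodesic Motion of Rigid Bodies \\ in Vortical Flow with Circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

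\begin{abstract}
We study finitely many rigid bodies of arbitrary shape in a planar perfect fluid, with arbitrary circulations and arbitrary smooth, decaying vorticity. The kinetic energy is infinite unless the total circulation vanishes. We show that its finite part is a Lorentzian metric on the Lagrangian configuration space, whose geodesics are exactly the motions of the system. For one body this space is a group, and a flux homomorphism maps it onto the oscillator group. The geodesic flow found by Vankerschaver, Kanso and Marsden for potential flow is the horizontal part of the full geodesic flow. We then determine all metrics with the same geodesic equation and find that none is Riemannian. Finally, we show that the equations for one body are not an Euler--Arnold system with a positive definite metric on any group.
\end{abstract}

\tableofcontents

\section{Introduction}

We study rigid bodies moving freely in a perfect fluid which fills the rest of the plane. No restriction is placed on the circulations around the bodies, and the fluid may carry vorticity. The velocity then decays in general only like $1/|x|$, so the kinetic energy diverges. This is the obstacle to describing the motion as a geodesic in the sense of Arnold \cite{Ar66}.

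For one body in potential flow the motion obeys the Chaplygin--Lamb equations \cite{Lamb}, whose Hamiltonian structure was studied by Borisov and Mamaev \cite{BoMa}. Vankerschaver, Kanso and Marsden \cite{VKM10} obtained this structure by reduction, after discarding the infinite energy of the circulation. They also showed that the equations describe geodesics on the \term{oscillator group} $\Osc$, a central extension of $SE(2)$. The group and the vertical part of its metric were supplied by hand, and their paper ends with two questions about them. Can $\Osc$ be derived from the unreduced configuration space and the particle relabeling symmetry? Does the description extend to non-zero vorticity?

The closest later results are the following. Garc\'{\i}a-Naranjo and Vankerschaver \cite{GNV} extended the construction to a general body frame and to nonholonomic constraints, still in potential flow. Glass and Sueur \cite{GS} proved Arnold's principle for a body in a vortical fluid in a bounded three-dimensional container, where the energy is finite; see also \cite{JV}. Hamiltonian formulations with point vortices are given in \cite{VKM09,Wei}. For several bodies in a bounded planar domain, Glass, Lacave, Munnier and Sueur \cite{GLMS} wrote the equations of the bodies in geodesic form, with vorticity and circulation entering as forces.

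In this paper we answer both questions. The finite part of the kinetic energy turns out to be a \term{Lorentzian metric} on the configuration space $Q$, and its geodesics are the motions, for any number of bodies and with vorticity (theorem~\ref{thm:geo}). For one body, $Q$ is a group of diffeomorphisms and the metric is right-invariant. There is an explicit homomorphism from this group onto $\Osc$, and the potential flows are the geodesics orthogonal to its fibers (theorem~\ref{thm:osc}). The group, the metric and the Kutta--Zhukowski cocycle of \cite{VKM10} all come out of this map.

One would prefer a Riemannian metric, as in \cite{VKM10} and \cite{GS}. We prove that there is none. Without assuming any symmetry or locality, we find all metrics on $Q$ whose geodesic equation is the equation of motion. Unless some body is a disc with centered mass, the nondegenerate ones are the multiples of the renormalized energies (theorem~\ref{thm:unique}). Nor does it help to change or enlarge the group: the equations for one body have no positive definite quadratic first integral (theorem~\ref{thm:nogo}). So the oscillator description does extend to non-zero vorticity, but the extension is necessarily indefinite.

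Several ingredients are classical. The subtraction of a logarithm from the planar energy is standard, and so are diffeomorphism groups with conditions at infinity \cite{Cantor}. The use of a flux as a coordinate goes back to Kelvin, and \cite{VKM10} suggests it for the first question. Our formula for it uses the primitives $\eta^*\vartheta-\vartheta$ of symplectic geometry \cite{MS}. The study of parallel metrics through curvature goes back to Eisenhart \cite{Eis}. One step in section~\ref{sec:nogo} is the familiar triad argument for energy and enstrophy \cite{Kr}.

\paragraph{Outline of this Paper.}
Section~\ref{sec:class} sets up the equations and the renormalized energy, and section~\ref{sec:geo} proves the geodesic principle. The oscillator group is derived in section~\ref{sec:osc}. Sections~\ref{sec:unique} and \ref{sec:nogo} contain the two optimality theorems, and section~\ref{sec:out} lists what is left open. Two appendices collect standard estimates.

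\section{Bodies in a Vortical Fluid: Classical Formulation}\label{sec:class}

Let $\B_1,\dots,\B_N$, $N\ge0$, be disjoint compact regions, each bounded by a smooth Jordan curve and carrying a smooth positive density $\rho$. The fluid has density one. A position of the bodies is a point $q\in SE(2)^N$ for which the sets $q_i\B_i$ are disjoint. Their open complement is $\F=\F_q$, and $\F_0$ is the reference fluid domain. The letter $\zeta$ stands for a collection of rigid velocity fields $V_i+\Omega_ix^\perp$, one on each body. An integral containing $\rho$ is taken over the bodies, and $\oint$ is taken over $\partial\F$.

We write $x^\perp=(-x_2,x_1)$, $r=|x|$ and $\{\chi,h\}=\nabla^\perp\chi\cdot\nabla h$. The unit normal $n$ points into the fluid, and $\tau=n^\perp$.

\paragraph{Fluid Motion.}
Let $S^m$ be the Fr\'echet space of smooth functions or fields $f$ on $\overline\F$ such that
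\[
\sup\,(1+r)^{|\alpha|-m-\varepsilon}|\partial^\alpha f|<\infty\qquad\text{for all $\alpha$ and all $\varepsilon>0$.}
\]
The elements with bounded support are dense in $S^m$. Let $H$ be a smooth field equal to $x^\perp/(2\pi r^2)$ for large $r$, and put
\[
\W=\R H\oplus S^{-2}.
\]
The coefficient of $H$ in $f\in\W$ is denoted by $a(f)$. For a velocity $u$ with vorticity $\omega=\curl u$ and circulations $\Gamma_i$, it is the \term{total circulation} $\sum\Gamma_i+\int\omega$. The class $\W$ contains every smooth flow at rest at infinity with compactly supported vorticity, whatever the $\Gamma_i$.

Let $\E_q$ be the space of pairs $(f,\xi)$, where $f\in\W$ and $\xi$ is an affine vector field on each body. We abbreviate $(f,0)$ to $f$. The possible velocities of the system form the subspace
\[
\V_q=\{(u,\zeta)\in\E_q:\ \dv u=0,\ \zeta\text{ rigid},\ (u-\zeta)\cdot n=0\text{ on }\partial\F\}.
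\]

\paragraph{Kinetic Energy.}
Fix a length $\Lambda>0$. We define a continuous symmetric form $g=g_\Lambda$ on $\E_q$ by
\begin{equation}\label{g}
g\big((f,\xi),(f',\xi')\big)=\int\rho\,\xi\cdot\xi'+\lim_{R\to\infty}\Big(\int_{\F\cap\{r<R\}}f\cdot f'-\frac{a(f)a(f')}{2\pi}\log\frac R\Lambda\Big).
\end{equation}
The limit exists because $H\cdot S^{-2}\subset S^{-3}$ is integrable. A change of $\Lambda$ has the effect
\begin{equation}\label{scale}
g_{\Lambda'}=g_\Lambda+\tfrac1{2\pi}\log(\Lambda'/\Lambda)\,a\otimes a .
\end{equation}

Let $\Phi_\zeta\in S^{-1}$ be the harmonic function with $\partial_n\Phi_\zeta=\zeta\cdot n$, and put $e_\zeta=(\nabla\Phi_\zeta,\zeta)\in\V_q$. For every $(u',\zeta')\in\V_q$, integration by parts gives
\begin{equation}\label{mass}
g\big(e_\zeta,(u',\zeta')\big)=\int\rho\,\zeta\cdot\zeta'-\oint\Phi_\zeta\,\zeta'\cdot n=:\zeta^T\M\zeta'.
\end{equation}
The positive definite matrix $\M$ is the sum of the body mass and the added mass.

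\paragraph{Equations of Motion.}
Let $\xi$ be the acceleration field of the bodies. The equations of Euler and Newton require a pressure $p(t)\in S^{-1}$ with
\begin{equation}\label{eom}
\partial_tu+u\cdot\nabla u=-\nabla p,\qquad
\int\rho\,\xi\cdot\zeta'=-\oint p\,\zeta'\cdot n\quad\text{for all rigid }\zeta'.
\end{equation}

\section{Bodies in a Vortical Fluid: Geometric Approach}\label{sec:geo}

\paragraph{The Configuration Space.}
A point of $Q$ consists of a position $q$ and an area-preserving diffeomorphism $\varphi:\overline{\F_0}\to\overline{\F_q}$ with $\varphi-\id\in\W$, which maps $\partial\B_i$ to $q_i\partial\B_i$. We let $\varphi$ act on $\B_i$ as $q_i$ and denote the whole configuration by $\varphi$. Then $\varphi-\id$ lies in the fixed Fr\'echet space $\E_0$ belonging to the reference position.

A family of configurations, or a vector field along it, is \emph{smooth} if it is smooth as a map into $\E_0$. Composition with $\varphi^{-1}$ identifies $\E_0$ with $\E_q$ and preserves $a$ and $g$. Under this identification the velocities of smooth curves through $\varphi$ are exactly the elements of $\V_q$, which is therefore the tangent space. These facts are checked in lemma~\ref{lem:diff}.

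As in \cite{GS}, a \term{geodesic} is a smooth curve at which the action $\frac12\int g(\dot\varphi,\dot\varphi)\,dt$ is stationary under smooth variations with fixed endpoints.

\paragraph{The Pressure Projection.}
Let $\mathcal P_q\subset\E_q$ consist of the pairs $(\nabla p,\xi)$ with $p\in S^{-1}$ and $\int\rho\,\xi\cdot\zeta'=\oint p\,\zeta'\cdot n$ for all rigid $\zeta'$. Then \eqref{eom} says that the acceleration $\ddot\varphi$ lies in $\mathcal P_q$.

\begin{proposition}\label{prop:P}
There is a $g$-orthogonal splitting $\E_q=\V_q\oplus\mathcal P_q$. The projection $P$ onto $\V_q$ is continuous and preserves $a$.
\end{proposition}

\begin{proof}
For $(u,\zeta)\in\V_q$ and $p\in S^{-1}$ we have $\int\nabla p\cdot u=-\oint p\,\zeta\cdot n$, with no term at infinity. This is the orthogonality. The functional $a$ vanishes on $\mathcal P_q$ and $g$ is positive definite on $\ker a$, so the two subspaces meet only in $0$.

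Given $(f,\xi)$, lemma~\ref{lem:neu} provides $p_0\in S^{-1}$ with $\Delta p_0=\dv f$ and $\partial_np_0=f\cdot n$. Define $\zeta$ by
\[
\zeta^T\M\zeta'=\int\rho\,\xi\cdot\zeta'-\oint p_0\,\zeta'\cdot n\qquad\text{for all }\zeta',
\]
and put $p=p_0-\Phi_\zeta$. Then $(f-\nabla p,\zeta)\in\V_q$, and $(\nabla p,\xi-\zeta)\in\mathcal P_q$ by \eqref{mass}.
\end{proof}

We will need the kernel of this construction. For $f\in C_c^\infty(\F)$ the fluid part of $Pf$ is $f-\nabla p_f$, where
\begin{equation}\label{K}
p_f(y)=\int\nabla_xK(x,y)\cdot f(x)\,dx,\qquad K=K_{\F}-\sum_{j,k}(\M^{-1})_{jk}\Phi_j(x)\Phi_k(y).
\end{equation}
Here $K_\F$ is the Neumann function of $\F$, and the $\Phi_j$ are the potentials of a basis of rigid fields. Thus $K$ is symmetric, and $K+\frac1{2\pi}\log|x-y|$ is smooth on $\F\times\F$ and harmonic in each variable.

\paragraph{The Signature of the Metric.}
Let $\beta$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For large $R$ the \term{spread vortex} $v_R=\beta(r/R)H$ lies in $\V_q$. Scaling gives constants $C,C'$ with
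\begin{equation}\label{spread}
a(v_R)=1,\qquad g(v_R,v_R)=C-\frac1{2\pi}\log\frac R\Lambda,\qquad\int(\curl v_R)^2=\frac{C'}{R^2}.
\end{equation}

\begin{proposition}
The form $g$ is Lorentzian on $\V_q$: it is nondegenerate, and its maximal negative subspaces have dimension one.
\end{proposition}

\begin{proof}
A vector orthogonal to $\V_q$ and lying in it is orthogonal to all of $\E_q$. Testing with compactly supported fields and with fields on the bodies shows that it vanishes. Moreover $g$ is positive definite on the hyperplane $\ker a$, and $g(v_R,v_R)<0$ for large $R$.
\end{proof}

\paragraph{The Geodesic Equation.}
For a tangent field $Z$ along a curve, put $\nabla_tZ=P\dot Z$, where the dot is the derivative in $\E_0$. Since $g$ and $a$ are constant on $\E_0$,
\begin{equation}\label{par}
\tfrac d{dt}g(Z,W)=g(\nabla_tZ,W)+g(Z,\nabla_tW),\qquad\tfrac d{dt}a(Z)=a(\nabla_tZ).
\end{equation}

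\begin{theorem}\label{thm:geo}
For any number of bodies and any $\Lambda>0$, a smooth curve in $Q$ is a geodesic of the Lorentzian metric $g_\Lambda$ if and only if it satisfies \eqref{eom}. The total circulation and the renormalized energy are constant along such a curve.
\end{theorem}

\begin{proof}
The first variation of the action in the direction of a variation field $Y$ is $-\int g(\ddot\varphi,Y)\,dt$. It vanishes if $\ddot\varphi\in\mathcal P_q$. Conversely, let the curve be a geodesic, and fix a time $t_0$ and a tangent vector $Z$ at $\varphi(t_0)$. By lemma~\ref{lem:diff}(c), $Z$ extends to a field $Z(t)$ such that $h(t)Z(t)$ is a variation field for every test function $h$ supported near $t_0$. Hence $g(\ddot\varphi(t_0),Z)=0$, and nondegeneracy gives $P\ddot\varphi(t_0)=0$. The conservation laws follow from \eqref{par}.
\end{proof}

\section{Derivation of the Oscillator Group via Reduction}\label{sec:osc}

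In this section there is a single body $\B$. Let $\psi_\infty$ be the harmonic function on $\F_0$ which vanishes on $\partial\B$ and satisfies $\psi_\infty=\frac1{2\pi}\log(r/\ell)+o(1)$ at infinity. The constant $\ell$ is the logarithmic capacity of $\B$, and $\partial_n\psi_\infty$ is a probability density on $\partial\B$. We place the origin at the conformal center, so that $\oint x\,\partial_n\psi_\infty=0$.

\paragraph{The Configuration Space as a Group.}
The map $\varphi\mapsto\eta=q^{-1}\circ\varphi$ identifies $Q$ with the set $G$ of area-preserving diffeomorphisms $\eta$ of $\overline{\F_0}$ for which $k^{-1}\eta-\id\in\W$ for some $k\in SE(2)$. The motion $k=q^{-1}$ is determined by $\eta$. By lemma~\ref{lem:diff}(a), $G$ is a group, and both $k$ and $a(\eta):=a(k^{-1}\eta-\id)$ are homomorphisms. The particle relabelings form the subgroup $k=\id$.

Let $(U,\zeta)$, with $\zeta=V+\Omega x^\perp$, be the velocity of the system expressed in the body frame. Then
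\[
w:=\dot\eta\circ\eta^{-1}=U-\zeta .
\]
This identifies the Lie algebra $\mathfrak g$ with $\V:=\V_{\id}$. The energy depends only on $w$, so $g$ is right-invariant. Write $[w,v]=w\cdot\nabla v-v\cdot\nabla w$. A variation with $\delta\eta\circ\eta^{-1}=v$ has $\delta w=\dot v+[w,v]$, so the geodesic equation is the Euler--Arnold equation
\begin{equation}\label{EA}
g(\dot w,v)=g(w,[w,v])\qquad\text{for all }v\in\mathfrak g .
\end{equation}

Each $w\in\mathfrak g$ equals $\nabla^\perp\psi$ for a unique $\psi$ vanishing on $\partial\B$. At infinity,
\begin{equation}\label{psi}
\psi=-\psi_\zeta+\frac a{2\pi}\log\frac r\Lambda+c\mod S^{-1},\qquad\psi_\zeta=\tfrac12\Omega r^2-V^\perp\cdot x .
\end{equation}
Differences of $\psi$ are fluxes. The constant $c=c(w)$ is therefore the finite part of the flux through a barrier running from the body to infinity.

\paragraph{The Flux Homomorphism.}
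Write $k\in SE(2)$ as $x\mapsto Rx+b$. The oscillator group is $SE(2)\times\R$ with the product
\begin{equation}\label{osc}
(k,s)(k',s')=\big(kk',\,s+s'+\tfrac12b^\perp\cdot Rb'\big).
\end{equation}
This is the group of \cite{VKM10}, with the central coordinate halved.

Let $\vartheta=\frac12x^\perp\cdot dx$, so that $k^*\vartheta-\vartheta=dT_k$ with $T_k(x)=\frac12b^\perp\cdot Rx$. Fix a point $x_0$ inside $\B$. The form $\vartheta-\frac{|\B|}{2\pi}d\arg(x-x_0)$ has zero integral over $\partial\B$. After subtracting the differential of a function with bounded support, we obtain a primitive $\vartheta_\B$ of the area form whose pullback to $\partial\B$ vanishes. For $\eta\in G$ there is then a unique function $S_\eta$ with
\[
dS_\eta=\eta^*\vartheta_\B-\vartheta_\B,\qquad S_\eta|_{\partial\B}=0 .
\]

\begin{proposition}\label{prop:flux}
The limit
\[
s(\eta)=\lim_{r\to\infty}\Big(S_\eta-T_k+\frac{a(\eta)}{2\pi}\log\frac r\Lambda\Big)-\frac{a(\eta)}{4\pi}
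\]
exists, and $\Upsilon(\eta)=(k,s(\eta))$ is a smooth homomorphism of $G$ onto $\Osc$. Its derivative at the identity is
\begin{equation}\label{dU}
d\Upsilon(w)=\Big(-\zeta,\ -c+\frac{|\B|}{2\pi}\Omega\Big).
\end{equation}
\end{proposition}

\begin{proof}
Write $\eta=k\circ(\id+f)$ with $f\in\W$. We have
\[
(\id+f)^*\vartheta-\vartheta=\tfrac12d(x^\perp\cdot f)+f^\perp\cdot dx+\tfrac12f^\perp\cdot df,
\]
which equals $-\frac a{2\pi}d\log r$ modulo $S^{-2}$ at infinity. Pulling back $dT_k$ by $\id+f$, or $d\arg(x-x_0)$ by $\eta$, changes these forms only by elements of $S^{-2}$. Hence $d(S_\eta-T_k+\frac a{2\pi}\log r)\in S^{-2}$. Integration along rays and circles shows that the limit exists and depends smoothly on parameters.

Uniqueness of $S_\eta$ gives $S_{\eta\eta'}=S_\eta\circ\eta'+S_{\eta'}$. At infinity $\log|\eta'(x)|=\log r+o(1)$, and
\[
T_k\circ\eta'+T_{k'}=T_{kk'}+\tfrac12b^\perp\cdot Rb'+o(1).
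\]
Since $a$ is additive, $\Upsilon$ respects the product \eqref{osc}.

Along a curve leaving the identity with velocity $w$, Cartan's formula gives $\dot S=\vartheta_\B(w)-\psi$. By \eqref{psi},
\[
\dot S=-\tfrac12V^\perp\cdot x-\frac a{2\pi}\log\frac r\Lambda+\frac a{4\pi}+\frac{|\B|}{2\pi}\Omega-c+o(1).
\]
As $\dot k=-\zeta$, this proves \eqref{dU}. The map $d\Upsilon$ is onto and every $w\in\mathfrak g$ has a flow in $G$. So the image of $\Upsilon$ contains all one-parameter subgroups of the connected group $\Osc$.
\end{proof}

\paragraph{The Potential Flows.}
The irrotational elements of $\V$ are the vectors $e_\zeta+\Gamma e_\circ$, where $e_\circ=(\nabla^\perp\psi_\infty,0)$ and $\Gamma$ is the circulation. For any $w\in\mathfrak g$, the stream function $\psi+\psi_\zeta$ of $U$ equals $\psi_\zeta$ on $\partial\B$. Green's formula and \eqref{psi} give
\begin{equation}\label{Theta}
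\Theta(w):=g(e_\circ,w)=c(w)-\frac\Omega2\oint r^2\,\partial_n\psi_\infty .
\end{equation}
Thus $(\zeta,\Theta)$ are linear coordinates on the Lie algebra of $\Osc$. We have $\Theta(e_\zeta)=0$ by \eqref{mass}, and
\[
L:=\Theta(e_\circ)=\frac1{2\pi}\log\frac\Lambda\ell .
\]

\begin{proposition}\label{prop:hor}
The orthogonal complement of $\ker d\Upsilon$ is the space of irrotational flows. If $\Lambda\ne\ell$, then $d\Upsilon$ maps it isometrically onto the Lie algebra of $\Osc$ with the quadratic form
\begin{equation}\label{oscmetric}
\zeta^T\M\zeta+\Theta^2/L .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mass} and \eqref{Theta},
\begin{equation}\label{hor}
g(e_\zeta+\Gamma e_\circ,w')=\zeta^T\M\zeta'+\Gamma\,\Theta(w').
\end{equation}
The right side vanishes on $\ker d\Upsilon=\{\zeta'=0,\ \Theta=0\}$. Conversely, this kernel contains $\nabla^\perp\chi$ for all $\chi\in C_c^\infty(\F_0)$, so a vector orthogonal to it is irrotational. The last claim follows from \eqref{hor} and $\Theta(e_\zeta+\Gamma e_\circ)=L\Gamma$.
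\end{proof}

\paragraph{The Kutta--Zhukowski Force.}
We have $[w,w']=\nabla^\perp\{\psi,\psi'\}$. By \eqref{psi},
\[
\{\psi,\psi'\}=(\Omega'V-\Omega V')\cdot x+V^\perp\cdot V'\mod S^{-1}.
\]
So $[w,w']$ has angular part $0$, translational part $\Omega V'^\perp-\Omega'V^\perp$, and
\[
\Theta([w,w'])=V^\perp\cdot V'.
\]
This is the cocycle which gives the magnetic term $\Gamma\,dx_1\wedge dx_2$ of \cite{VKM10}. Let $w$ be irrotational and write $(\Pi,\mathbf P)=\M\zeta$. Substituting \eqref{hor} into \eqref{EA} yields the Chaplygin--Lamb equations
\begin{equation}\label{CL}
\dot\Pi=\mathbf P^\perp\cdot V,\qquad\dot{\mathbf P}=-\Omega\mathbf P^\perp+\Gamma V^\perp,\qquad\dot\Gamma=0 .
\end{equation}

\paragraph{Summary.}
The results of this section combine as follows.

\begin{theorem}\label{thm:osc}
Consider one body of arbitrary shape, and let $\Lambda\neq\ell$.
\begin{itemize}
\item The motions with arbitrary vorticity and circulation are the geodesics of the right-invariant Lorentzian metric $g_\Lambda$ on $G$.
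\item The map $\Upsilon:G\to\Osc$ is a surjective homomorphism whose kernel consists of particle relabelings. It is a pseudo-Riemannian submersion onto the right-invariant metric \eqref{oscmetric}, which is Riemannian exactly when $\Lambda>\ell$.
\item The horizontal geodesics are the potential flows with circulation. They project to geodesics of $\Osc$, and every geodesic of $\Osc$ arises in this way.
\end{itemize}
\end{theorem}

\begin{proof}
Only the last item needs comment. For irrotational $w(t)$, both sides of \eqref{EA} factor through $d\Upsilon$, by \eqref{hor}. So \eqref{EA} is then equivalent to the Euler--Arnold equation on $\Osc$, which is \eqref{CL}. Any solution of \eqref{CL} defines a curve $w=e_\zeta+\Gamma e_\circ$, and its flow is a horizontal geodesic.
\end{proof}

Inversion in $\Osc$ turns $k$ into $q$ and the right-invariant metric into a left-invariant one. The Hamiltonian is $\frac12\zeta^T\M\zeta+\frac12L\Gamma^2$. The one chosen in \cite{VKM10} is the case $\Lambda=e^{2\pi}\ell$.

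\section{Uniqueness of the Metric}\label{sec:unique}

We return to an arbitrary number of bodies and ask which other metrics have the same geodesic equation.

\subsection{Admissible Metrics}

By a \emph{metric} we mean a field $b$ of continuous symmetric bilinear forms on the tangent spaces of $Q$ which is smooth in the following sense. The function $b(Z,W)$ is smooth for smooth tangent fields along smooth families, and the chain rule holds: there is a field of trilinear forms $\nabla b$ with
\[
\tfrac d{dt}b(Z,W)=\nabla b(\dot\varphi;Z,W)+b(\nabla_tZ,W)+b(Z,\nabla_tW).
\]
We assume no invariance, locality or nondegeneracy. The Euler--Lagrange expression of $\frac12b(\dot\varphi,\dot\varphi)$, evaluated on a variation $Y$, is
\[
b(\nabla_t\dot\varphi,Y)+\nabla b(\dot\varphi;\dot\varphi,Y)-\tfrac12\nabla b(Y;\dot\varphi,\dot\varphi).
\]
We call $b$ \term{admissible} if the equation of motion $\nabla_t\dot\varphi=0$ makes this expression vanish, for all values of $\dot\varphi$ and $Y$.

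Polarizing this condition gives $\nabla b(X;Z,Y)+\nabla b(Z;X,Y)=\nabla b(Y;X,Z)$. Adding the same identity with $X$ and $Y$ exchanged gives $\nabla b(Z;X,Y)=0$. Hence \emph{$b$ is admissible if and only if $\nabla b=0$}.

\paragraph{Dual Fields.}
Fix $q$, and put
\[
\C=\nabla^\perp C_c^\infty(\F),\qquad\V_c=P\,C_c^\infty(\F;\R^2),
\]
so that $\C\subset\V_c\subset\V_q$. Let $b$ be a continuous symmetric form on $\V_q$. To $Z\in\V_q$ we associate the distributional vector field $Z^*$ on $\F$ defined by
\[
\langle Z^*,f\rangle=b(Z,Pf).
\]
It is divergence-free, because $P$ kills compactly supported gradients. If $b=g$, then $Z^*$ is the fluid part of $Z$. With $z=x_1+ix_2$, the \term{strain} of a field $T$ is $\sigma_T=\partial_{\bar z}(T_1+iT_2)$.

\begin{lemma}\label{lem:rigid}
If $Z^*$ has zero strain on a connected open subset of $\F$ containing all large $x$, then $Z^*$ vanishes there.
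\end{lemma}

\begin{proof}
On that set $Z^*$ is holomorphic and its derivative is purely imaginary, so $Z^*=V+\Omega x^\perp$. Let $f$ be supported in $1<r<2$. The fields $f_R=R^{-2}f(\cdot/R)$ tend to zero in $S^{-2}$. By continuity, $\langle Z^*,f_R\rangle=\int(V+R\Omega x^\perp)\cdot f$ tends to zero. As $f$ is arbitrary, $\Omega=0$ and $V=0$.
\end{proof}

We also need some elements of $\V_c$ which do not vanish on the boundary.

\begin{lemma}\label{lem:collar}
Consider the $W\in\V_c$ which have zero body part and bounded support, and are irrotational near $\partial\F$. For each $x_0\in\partial\F$, one of them has $\tau\cdot\partial_\tau W(x_0)\ne0$. If $N\geq1$, one of them has $\oint|W|^2n_1\ne0$.
\end{lemma}

\begin{proof}
Let $p$ be harmonic in a thin collar of one body, with $\partial_np=0$ on its boundary and
\begin{equation}\label{constr}
\oint p\,\zeta'\cdot n=0\qquad\text{for all rigid }\zeta'.
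\end{equation}
Write $\nabla p=\nabla^\perp\psi$ with $\psi=0$ on that boundary, and let $\beta$ be a cutoff in the collar, equal to $1$ near the boundary. Put $W=\nabla^\perp(\beta\psi)$. Then $f=W-\nabla(\beta p)$ has compact support in $\F$, and $\nabla(\beta p)\in\mathcal P_q$. So $W=Pf\in\V_c$. On the boundary $|W|^2=(\partial_\tau p)^2$ and $\tau\cdot\partial_\tau W=\partial_\tau^2p$.

The exterior Riemann map $\mathsf z$ of the body is smooth up to the boundary. The real and imaginary parts of $\mathsf z^j+\bar{\mathsf z}^{-j}$ are harmonic with zero normal derivative, and their traces span a dense subspace of the smooth boundary functions. Hence the traces of the above $p$ are dense among the smooth functions satisfying the finitely many conditions \eqref{constr}. It suffices to find such a function for each of the two open conditions. For the first, $p\mapsto\partial_\tau^2p(x_0)$ is not a combination of the functionals \eqref{constr}. For the second, take a nonzero solution of \eqref{constr} supported in an arc where $n_1>0$.
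\end{proof}

\subsection{The Constraint Imposed by the Curvature}

\begin{proposition}\label{prop:int}
Let $b$ be admissible. There is a function $\lambda$ on $Q$, constant along smooth curves, such that $b-\lambda g$ vanishes on $\V_q\times\V_c$ at every configuration.
\end{proposition}

\begin{proof}
We work at a fixed configuration $\varphi$ and write $\sigma_Z^*$ for the strain of $Z^*$.

\emph{Step 1: the curvature identity.} Let $X=\nabla^\perp\chi_1$ and $Y=\nabla^\perp\chi_2$, where the test functions $\chi_1,\chi_2$ have disjoint supports. The bodies are at rest along the family $\exp(sX+tY)\circ\varphi$. Extend $Z\in\V_q$ along it with constant Eulerian representative. Then $\nabla_sZ=P(X\cdot\nabla Z)$ and, in the notation \eqref{K},
\[
\mathcal RZ:=(\nabla_s\nabla_t-\nabla_t\nabla_s)Z=P\big(Y\cdot\nabla\nabla p_{X\cdot\nabla Z}-X\cdot\nabla\nabla p_{Y\cdot\nabla Z}\big).
\]
Since $\nabla b=0$, the equality of the mixed derivatives of $b(Z,W)$ gives
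\begin{equation}\label{skew}
b(Z,\mathcal RW)+b(W,\mathcal RZ)=0 .
\end{equation}

For a harmonic function $p$ and any field $T$, direct expansion gives $\sum_k\{\partial_kp,T_k\}=4\im(\sigma_T\,\partial_z^2p)$. Integrating by parts, we find
\[
\langle Z^*,Y\cdot\nabla\nabla p\rangle=4\big\langle\im(\sigma^*_Z\,\partial_z^2p),\chi_2\big\rangle,\qquad
p_{X\cdot\nabla W}(y)=-4\int\chi_1\im\big(\sigma_W\,\partial_z^2K(\cdot,y)\big).
\]
The first formula holds for $p$ harmonic near the support of $\chi_2$, and the second for $y$ outside the support of $\chi_1$.

Let $z,z'$ be the complex coordinates of $x\ne y$. Define a real bilinear form on $\mathbb C$ by
\[
M_{xy}(\alpha,\beta)=16\im\big(\beta\,\partial_{z'}^2\im(\alpha\,\partial_z^2K)\big).
\]
The properties of $K$ give $M_{xy}(\alpha,\beta)=M_{yx}(\beta,\alpha)$ and
\begin{equation}\label{sing}
M_{xy}(\alpha,\beta)=-\frac{12}\pi\re\frac{\alpha\beta}{(z-z')^4}+\text{a smooth term}.
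\end{equation}
In particular $M_{xy}$ is nondegenerate when $x$ and $y$ are close. Equation \eqref{skew} becomes the following identity of distributions on $\{x\ne y\}$:
\begin{multline}\label{key}
M_{xy}\big(\sigma_W(x),\sigma_Z^*(y)\big)+M_{xy}\big(\sigma_Z(x),\sigma_W^*(y)\big)\\
=M_{xy}\big(\sigma_Z^*(x),\sigma_W(y)\big)+M_{xy}\big(\sigma_W^*(x),\sigma_Z(y)\big).
\end{multline}

\emph{Step 2: locality.} Near any point of $\F$, choose small discs $D\ni x$ and $D'\ni y$ with disjoint closures, so that $M_{xy}$ is nondegenerate on $D\times D'$. Choose $W_1,W_i\in\C$ which vanish on $D$ and have strains $1$ and $i$ on $D'$. Suppose that $Z$ vanishes on $D\cup D'$. Then \eqref{key} reduces to
\[
M_{xy}(\sigma_Z^*(x),1)=M_{xy}(\sigma_Z^*(x),i)=0,
\]
so $\sigma_Z^*=0$ on $D$. Hence $\sigma_Z^*$ vanishes on every open set where $Z$ vanishes.

\emph{Step 3: a pointwise relation.} Now let $Z$ be arbitrary, and let $W$ vanish on $D$. By step~2, on $D\times D'$ we have
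\begin{equation}\label{key2}
M_{xy}\big(\sigma_Z(x),\sigma_W^*(y)\big)=M_{xy}\big(\sigma_Z^*(x),\sigma_W(y)\big).
\end{equation}
Take $W=W_1$ and $W=W_i$, and test in $y$ against a bump function concentrated near one point. After shrinking $D$, the resulting average of $M_{xy}$ is still nondegenerate. We can therefore solve for $\sigma_Z^*$:
\[
\sigma_Z^*(x)=A(x)\,\sigma_Z(x).
\]
Here $A(x)$ is a real-linear map of $\mathbb C$, smooth in $x$ and independent of $Z$. Since $\sigma_Z(x)$ is arbitrary, $A$ is well defined on all of $\F$.

Equation \eqref{key2} now reads $M_{xy}(\alpha,A(y)\beta)=M_{xy}(A(x)\alpha,\beta)$. Multiply by $|x-y|^4$ and let $y\to x$ from each direction. By \eqref{sing} the complex products $\alpha\,(A\beta)$ and $(A\alpha)\,\beta$ are equal. So $A(x)$ is multiplication by a complex number $\lambda(x)$.

\emph{Step 4: $\lambda$ is a real constant.} Every divergence-free field $T$ satisfies $\partial_z^2\sigma_T=\frac i8\Delta\curl T$, which is purely imaginary. For $Z=\nabla^\perp\psi$ we have $\sigma_Z=2i\,\partial_{\bar z}^2\psi$. Applying this to $T=Z^*$ gives
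\[
\im\partial_z^2\big(\lambda\,\partial_{\bar z}^2\psi\big)=0\qquad\text{for every real test function }\psi .
\]
Evaluate at a point, taken to be $z=0$. The local choice $\psi=|z|^4$ gives $\im\lambda=0$. The choices $\psi=\re(\kappa z\bar z^2)$, $\kappa\in\mathbb C$, give $\partial_z\lambda=0$. As $\F$ is connected, $\lambda$ is a real constant. The dual fields of $b-\lambda g$ thus have zero strain, and they vanish by lemma~\ref{lem:rigid}.

Finally, along a curve in $Q$, take a nonzero $W\in\C$ with constant Eulerian representative for a short time. Then $b(W,W)=\lambda g(W,W)$ and $b(\nabla_tW,W)=\lambda g(\nabla_tW,W)$. Both $b$ and $g$ are parallel, so $\dot\lambda=0$.
\end{proof}

\subsection{The Boundary and the Circular Bodies}

Put $b_0=b-\lambda g$. This is again a parallel form.

\begin{proposition}\label{prop:bdry}
At every configuration, $b_0(Z,Pf)=0$ for all $Z\in\V_q$ and all fields $f\in S^{-2}$.
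\end{proposition}

\begin{proof}
By proposition~\ref{prop:int}, $l(f)=b_0(Z,Pf)$ defines a distribution on the plane supported in $\partial\F$. Such a distribution is a finite sum of normal derivatives \cite[Theorem 2.3.5]{Hor}. If $d$ is the distance to the boundary, then
\[
l(f)=\sum_{j\le k}\big\langle l_j,\partial_d^jf|_{d=0}\big\rangle
\]
for vector-valued distributions $l_j$ on $\partial\F$. We show that $l_k=0$.

Let $h$ be a smooth function on $\partial\F$, and cut off $\chi=d^{k+1}h$ away from the boundary. Since $\chi=0$ on $\partial\F$, we have $P\nabla\chi=0$. This gives $n\cdot l_k=0$.

Next let $X=\nabla^\perp\chi=(k+1)d^kh\,\tau+O(d^{k+1})$, which is tangent to the boundary. Take $W$ from lemma~\ref{lem:collar}, and extend $Z$ and $W$ along the flow of $X$ with constant Eulerian representatives. Since $W\in\V_c$, both $b_0(Z,W)$ and $b_0(\nabla_tZ,W)$ vanish identically. Differentiation gives
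\[
0=b_0(Z,\nabla_tW)=l(X\cdot\nabla W)=(k+1)!\,\big\langle\tau\cdot l_k,\ h\,\tau\cdot\partial_\tau W\big\rangle .
\]
By the lemma, $\tau\cdot l_k$ vanishes near each boundary point. So $l_k=0$, and by induction $l$ vanishes on fields with bounded support. These are dense in $S^{-2}$.
\end{proof}

A nonzero rigid field is tangent to the boundary of a body only if the body is a disc and the field is a rotation about its center. If the $i$th body is a disc with current center $c_i$, let $\varsigma_i\in\V_q$ equal $(x-c_i)^\perp$ on that body and zero elsewhere. Define its \term{spin} by $m_i=g(\varsigma_i,\cdot)$. We call the disc \term{balanced} if $c_i$ is its center of mass.

\begin{theorem}\label{thm:unique}
A metric $b$ on $Q$ is admissible if and only if
\[
b=\lambda g+b_0,
\]
where $b_0$ is a quadratic form in the total circulation $a$ and the spins of the balanced discs, and where $\lambda$ and the coefficients of $b_0$ are constant along smooth curves. In particular:
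\begin{itemize}
\item No admissible metric is positive definite, whatever the number and shape of the bodies.
\item If no body is a balanced disc, the nondegenerate admissible metrics on a smooth-path component of $Q$ are exactly the metrics $\lambda g_\Lambda$ with $\lambda\ne0$ and $\Lambda>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $b$ be admissible. Suppose that $a$ and all spins vanish on $(u,\zeta)\in\V_q$. The functional $\zeta'\mapsto\int\rho\,\zeta\cdot\zeta'$ then vanishes on the rigid fields tangent to $\partial\F$. It therefore equals $\oint p\,\zeta'\cdot n$ for some smooth $p$ with bounded support. Hence $(\nabla p,\zeta)\in\mathcal P_q$ and $(u,\zeta)=P(u-\nabla p)$. By proposition~\ref{prop:bdry}, this vector lies in the kernel of $b_0$. So
\[
b_0=\sum b_{\mu\nu}\,m_\mu\otimes m_\nu,
\]
where $m_0=a$ and the other indices run over the discs. Evaluation on $v_R$ and the $\varsigma_i$ shows that the coefficients are smooth along curves.

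Along a curve, $\dot\varsigma_i=-\Omega_i(x-c_i)$ on the $i$th body. Hence
\[
\tfrac d{dt}m_i(Z)=m_i(\nabla_tZ)-\Omega_i\,t_i(Z),\qquad t_i(u,\zeta)=\int_{q_i\B_i}\rho\,(x-c_i)\cdot\zeta .
\]
The functional $t_i$ vanishes for a balanced disc. The $t_i$ of the unbalanced discs, together with all the $m_\mu$, are linearly independent. In view of \eqref{par}, the equation $\nabla b_0=0$ is the identity of quadratic forms
\[
\sum\dot b_{\mu\nu}\,m_\mu m_\nu-2\sum\Omega_i\,b_{i\nu}\,t_i\,m_\nu=0 .
\]
It holds along all curves exactly when the $b_{\mu\nu}$ are constant and $b_{i\nu}=0$ for every unbalanced disc. This proves the classification in both directions.

A positive definite $b$ would have $\lambda>0$, as one sees on $\C$. But then $b(v_R,v_R)=\lambda g(v_R,v_R)+b_{00}\to-\infty$ by \eqref{spread}. The second item follows from \eqref{scale}, since $b$ is degenerate when $\lambda=0$.
\end{proof}

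\section{Geodesic Flow on Other Groups}\label{sec:nogo}

Theorem~\ref{thm:unique} leaves open a Riemannian description on a different space, such as a further central extension. We now exclude this for Euler--Arnold systems, in the case of one body.

\paragraph{The Equations in the Body Frame.}
For $Z=(U,\zeta)\in\V$, the equation $P\ddot\varphi=0$ reads $\dot Z=-\N(Z,Z)$. Here $\N$ is the symmetric bilinear map with
\[
\N(Z,Z)=P\big((U-\zeta)\cdot\nabla U+\Omega U^\perp,\ \Omega\zeta^\perp\big).
\]
Note that $\N(X,Z)\in\V_c$ whenever $X\in\C$. A \emph{quadratic first integral} is a continuous symmetric form $b$ on $\V$ with $b(Z,\N(Z,Z))=0$ for all $Z$. Equivalently,
\begin{equation}\label{tri}
b(X,\N(Y,Z))+b(Y,\N(Z,X))+b(Z,\N(X,Y))=0 .
\end{equation}
The energy $g$ is one example, by \eqref{EA}. The enstrophy $\mathcal I(Z,Z')=\int\omega\omega'$ is another, because the fluid part of $\N(Z,Z)$ has curl $(U-\zeta)\cdot\nabla\omega$.

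\begin{lemma}\label{lem:rey}
Let $O\subset\F$ be open and let $b$ be a continuous symmetric form. If $b(Z,\N(Y,Y'))=0$ for all $Y,Y'\in\C$ supported in $O$, then $Z^*$ has zero strain on $O$.
\end{lemma}

\begin{proof}
We have $2\N(Y,Y')=P\dv(Y\otimes Y'+Y'\otimes Y)$. So the traceless symmetric matrix $\Sigma=DZ^*+(DZ^*)^T$ satisfies $\langle\Sigma Y',Y\rangle=0$, that is, $\curl(\Sigma Y')=0$. Take $Y'$ locally constant, and then locally equal to $Ax$ with $A$ traceless. It follows that $\Sigma A$ is symmetric for every such $A$, which forces $\Sigma=0$.
\end{proof}

\begin{proposition}\label{prop:quad}
For every quadratic first integral $b$ there are constants $\lambda,\nu$ such that $b-\lambda g-\nu\mathcal I$ vanishes on $\V\times\V_c$.
\end{proposition}

\begin{proof}
\emph{Step 1: locality.} Let $X=\nabla^\perp\chi$ with $\chi$ supported in a closed disc in $\F$. If $Y,Y'\in\C$ are supported outside the disc, then $\N(X,Y)=\N(X,Y')=0$. So \eqref{tri} gives $b(X,\N(Y,Y'))=0$. By lemmas~\ref{lem:rey} and \ref{lem:rigid}, $X^*$ is supported in the disc. Hence $X^*=\nabla^\perp(\mathcal D\chi)$ for a unique distribution $\mathcal D\chi$ supported there.

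On any disc the map $\mathcal D$ is continuous from test functions to distributions, and its Schwartz kernel is supported on the diagonal. By \cite[Theorem 5.2.3]{Hor}, it is locally a differential operator $\sum_{|\alpha|\le k}a_\alpha\partial^\alpha$ with distribution coefficients. The identity $b(X,\N(X,X))=0$ becomes
\begin{equation}\label{cubic}
\langle\mathcal D\chi,\{\chi,\Delta\chi\}\rangle=0 .
\end{equation}

\emph{Step 2: the order of $\mathcal D$.} Polarize \eqref{cubic} and insert $\chi_j=h_je^{it\kappa_j\cdot x}$, where $\kappa_1+\kappa_2+\kappa_3=0$. The result is a polynomial in $t$, and its coefficient of $t^{k+4}$ gives
\[
(\kappa_1^\perp\cdot\kappa_2)\sum_{\rm cyclic}\mathsf d(\kappa_1)\big(|\kappa_2|^2-|\kappa_3|^2\big)=0,\qquad\mathsf d(\kappa)=\sum_{|\alpha|=k}\langle a_\alpha,h_1h_2h_3\rangle\kappa^\alpha .
\]
So the three points $(|\kappa_j|^2,\mathsf d(\kappa_j))$ are collinear for every nondegenerate triangle. Isosceles triangles show that $\mathsf d$ is a multiple of $|\kappa|^k$. A scalene triangle then shows that $k\in\{0,2\}$ unless $\mathsf d=0$. Thus $\mathcal D=-\nu\Delta+\mathcal D_1$, where $\nu$ is a distribution and $\mathcal D_1$ has order at most one.

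\emph{Step 3: the coefficients.} We have
\[
b(\nabla^\perp\chi,\nabla^\perp\chi')=\langle\nu,\Delta\chi\,\Delta\chi'\rangle-\langle\mathcal D_1\chi,\Delta\chi'\rangle,
\]
so $\Delta\mathcal D_1$ is formally symmetric. A real symmetric operator cannot have odd order. Therefore $\mathcal D_1$ is multiplication by some $\lambda$, and $\lambda$ commutes with $\Delta$. So $\lambda$ is constant.

Equation \eqref{cubic} now reads $\langle\{\nu,\chi\},(\Delta\chi)^2\rangle=0$. Add to $\chi$ a multiple of a test function equal to $x_j$ near the support of $\chi$. The linear term gives $\langle\nabla\nu,(\Delta\chi)^2\rangle=0$. Polarizing with $h_1e^{itx_1}$ and $h_2e^{-itx_1}$ gives $\langle\nabla\nu,h_1h_2\rangle=0$. So $\nu$ is constant too. Both constants are global, since $\F$ is connected.

\emph{Step 4.} By a partition of unity, the first integral $b_0=b-\lambda g-\nu\mathcal I$ vanishes on $\C\times\V_c$. For $X,Y\in\C$ and any $Z$, the first two terms of \eqref{tri} therefore vanish for $b_0$. So $b_0(Z,\N(X,Y))=0$. By lemmas~\ref{lem:rey} and \ref{lem:rigid}, the dual field of $Z$ for $b_0$ is zero.
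\end{proof}

\begin{theorem}\label{thm:nogo}
For one body of arbitrary shape, no quadratic first integral is positive definite. Consequently, no continuous linear injection of $\V$ into a Lie algebra with a continuous positive definite inner product carries the equations of motion into the Euler--Arnold equation of that algebra.
\end{theorem}

\begin{proof}
Suppose that $b=\lambda g+\nu\mathcal I+b_0$ is positive definite, with $b_0$ as in proposition~\ref{prop:quad}. Take $W$ from lemma~\ref{lem:collar} with $\oint|W|^2n_1\ne0$. Since $W\in\V_c\subset\ker b_0$, equation \eqref{tri} shows that $\N(W,W)\in\ker b_0$. Now
\[
\N(W,W)=P\big((\curl W)W^\perp\big)+e,\qquad e=P\,\nabla\tfrac12|W|^2 .
\]
The first term lies in $\V_c$, so $e\in\ker b_0$. The vector $e$ is irrotational and has $a(e)=0$. It is nonzero, because $g(e,e_\zeta)=-\frac12\oint|W|^2n_1$ for the translation $\zeta=(1,0)$. Hence $b(e,e)=\lambda g(e,e)$ with $g(e,e)>0$, and so $\lambda>0$.

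Any two spread vortices differ by an element of $\V_c$. So $b_0(v_R,v_R)$ does not depend on $R$, and \eqref{spread} gives $b(v_R,v_R)\to-\infty$. This is a contradiction.

An Euler--Arnold equation conserves the inner product that defines it. An injection as in the statement would pull this product back to a positive definite first integral.
\end{proof}

\section{Conclusions and Outlook}\label{sec:out}

The geodesic flow on the oscillator group is the horizontal part of a geodesic flow which describes the vortical motions as well. The metric of that flow is essentially unique, and it is Lorentzian because a vortex of fixed strength can lower its energy without bound by spreading out. Some questions remain.

\paragraph{The Cauchy Problem.}
Our theorems concern smooth curves and the form of the equations. We neither use nor prove an existence theorem, and we have not constructed Banach charts on $Q$. For one body with bounded, compactly supported vorticity, global solutions are known \cite{GLS}. It would be natural to develop the theory of Ebin and Marsden \cite{EM} for the metric $g$.

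\paragraph{Several Bodies and Changes of Time.}
Theorems~\ref{thm:geo} and \ref{thm:unique} hold for any number of bodies, while theorems~\ref{thm:osc} and \ref{thm:nogo} concern one. Theorem~\ref{thm:unique} treats geodesics with their time parameter. We do not know whether a Riemannian metric on $Q$ can have the same unparametrized geodesics.

\appendix

\section{The Exterior Neumann Problem}

\begin{lemma}\label{lem:neu}
Let $h\in S^{-3}$ and $k\in C^\infty(\partial\F)$ satisfy $\int h+\oint k=0$. There is a unique $p\in S^{-1}$ with $\Delta p=h$ and $\partial_np=k$. It depends continuously on $(h,k)$.
\end{lemma}

\begin{proof}
Extend $h$ smoothly to the plane and let $p_1=\frac1{2\pi}\log|\cdot|*h$. Splitting the convolution at $|y|=r/2$ shows that $p_1$ is a multiple of $\log r$ plus $O(r^{-1+\varepsilon})$. Interior estimates on dyadic annuli give the corresponding bounds for the derivatives. The classical exterior Neumann problem provides a harmonic function $p_2=c\log r+O(1/r)$ with $\partial_np_2=k-\partial_np_1$. By the divergence theorem and the hypothesis, the logarithms cancel in $p=p_1+p_2$. Uniqueness follows from the energy identity, and continuity from the closed graph theorem.
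\end{proof}

\section{Diffeomorphisms with a Vortex at Infinity}

\begin{lemma}\label{lem:diff}
\begin{enumerate}
\item[(a)] Composition with a configuration or its inverse, and push-forward by a Euclidean motion, preserve $\W$, $a$ and $g$. These operations preserve smooth dependence on parameters.
\item[(b)] If $(u(t),\zeta(t))\in\V_{q(t)}$ is smooth and $\zeta(t)$ is the velocity of $q(t)$, then its flow carries a configuration along a smooth curve in $Q$.
\item[(c)] Let $\varphi(t)$ be a smooth curve and let $Z\in\V_{q(t_0)}$. Then $Z$ is the velocity of a smooth curve through $\varphi(t_0)$. It extends to a smooth tangent field $Z(t)$ such that $h(t)Z(t)$ is a variation field for every test function $h$ supported near $t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\partial^\alpha(\varphi^{\pm1}-\id)=O(r^{-1-|\alpha|})$. By the chain rule, composition preserves each $S^m$, and Taylor's formula gives $H\circ\varphi^{\pm1}-H\in S^{-3}$. Similarly $k_*H-H\in S^{-2}$ for $k\in SE(2)$. A large disc of radius $R$ differs from its image by a set of area $O(R)$, on which the integrand of \eqref{g} is $O(R^{-2})$. So $g$ is unchanged. A parameter derivative falling on the inner map adds one spatial derivative and a factor growing at most linearly. The same bounds therefore hold for all parameter derivatives, locally uniformly, and this implies smoothness.

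(b) The field $u$ is bounded and divergence-free, and it moves the boundary with the bodies. Its flow thus consists of area-preserving diffeomorphisms between the fluid domains, which displace points by $O(1)$. Differentiating $\dot\varphi=u\circ\varphi$ and applying Gronwall's inequality gives $\partial^\alpha(\varphi-\id)=O(r^{-1-|\alpha|})$, with the same bounds for parameter derivatives. Then $\varphi(t)-\varphi(0)=\int_0^tu\circ\varphi$ is smooth with values in $\W$, as in (a).

(c) Cut off the stream functions of rigid motions near each body and take time-one maps. This gives a smooth family $T_q$ of compactly supported area-preserving diffeomorphisms of the plane, for $q$ near $q(t_0)$, which move the bodies rigidly from $q(t_0)$ to $q$, with $T_{q(t_0)}=\id$. Choose a curve $\bar q(s)$ through $q(t_0)$ with the body velocity of $Z$. The field $Z_0=Z-\partial_sT_{\bar q(s)}|_{s=0}$ has zero body part and is tangent to the boundary. Put $\gamma_s=T_{\bar q(s)}\circ\exp(sZ_0)$. Then $\gamma_s\circ\varphi(t_0)$ has initial velocity $Z$. The variation
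\[
T_{q(t)}\circ\gamma_{sh(t)}\circ T_{q(t)}^{-1}\circ\varphi(t)
\]
has variation field $h(t)\,(T_{q(t)})_*Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar66} V.~I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, \emph{Ann. Inst. Fourier} \textbf{16} (1966), 319--361.

\bibitem{BoMa} A.~V. Borisov and I.~S. Mamaev, On the motion of a heavy rigid body in an ideal fluid with circulation, \emph{Chaos} \textbf{16} (2006), 013118.

\bibitem{Cantor} M. Cantor, Groups of diffeomorphisms of $\R^n$ and the flow of a perfect fluid, \emph{Bull. Amer. Math. Soc.} \textbf{81} (1975), 205--208.

\bibitem{EM} D.~G. Ebin and J.~E. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, \emph{Ann. of Math.} \textbf{92} (1970), 102--163.

\bibitem{Eis} L.~P. Eisenhart, Symmetric tensors of the second order whose first covariant derivatives are zero, \emph{Trans. Amer. Math. Soc.} \textbf{25} (1923), 297--306.

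\bibitem{GNV} L.~C. Garc\'{\i}a-Naranjo and J. Vankerschaver, Nonholonomic LL systems on central extensions and the hydrodynamic Chaplygin sleigh with circulation, arXiv:1109.3210.

\bibitem{GLMS} O. Glass, C. Lacave, A. Munnier and F. Sueur, Dynamics of rigid bodies in a two dimensional incompressible perfect fluid, arXiv:1902.07082.

\bibitem{GLS} O. Glass, C. Lacave and F. Sueur, On the motion of a small body immersed in a two-dimensional incompressible perfect fluid, \emph{Bull. Soc. Math. France} \textbf{142} (2014), 489--536.

\bibitem{GS} O. Glass and F. Sueur, The movement of a solid in an incompressible perfect fluid as a geodesic flow, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 2155--2168; arXiv:1102.1380.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{JV} H.~O. Jacobs and J. Vankerschaver, Fluid-structure interaction in the Lagrange--Poincar\'e formalism: the Navier--Stokes and inviscid regimes, arXiv:1212.1144.

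\bibitem{Kr} R.~H. Kraichnan, Inertial ranges in two-dimensional turbulence, \emph{Phys. Fluids} \textbf{10} (1967), 1417--1423.

\bibitem{Lamb} H. Lamb, \emph{Hydrodynamics}, 6th ed., Cambridge University Press, 1932.

\bibitem{MS} D. McDuff and D. Salamon, \emph{Introduction to Symplectic Topology}, 3rd ed., Oxford University Press, 2017.

\bibitem{VKM09} J. Vankerschaver, E. Kanso and J.~E. Marsden, The geometry and dynamics of interacting rigid bodies and point vortices, arXiv:0810.1490.

\bibitem{VKM10} J. Vankerschaver, E. Kanso and J.~E. Marsden, The dynamics of a rigid body in potential flow with circulation, \emph{Regul. Chaotic Dyn.} \textbf{15} (2010), 606--629; arXiv:1003.0080.

\bibitem{Wei} S. Wei{\ss}mann, Hamiltonian dynamics of several rigid bodies interacting with point vortices, arXiv:1302.2560.

\end{thebibliography}

\end{document}
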